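\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\End}{\op{End}}
\newcommand{\Rdim}{\op{Rdim}}
\newcommand{\gtime}{\op{gt}}
\newcommand{\hd}{\op{hd}}
\newcommand{\md}{\op{mod}}
\newcommand{\qgr}{\op{qgr}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dp}{\mathrm{D}_{\mathrm{perf}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}

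\title[Tilting Objects on Noncommutative Varieties]{Hochschild and Rouquier Dimensions for Tilting Objects on Noncommutative Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Ballard and Favero on tilting objects from smooth varieties to smooth noncommutative varieties over any field. The new ingredient is a sharp lower bound for Rouquier dimension that uses only a t-structure and duality. It determines the Rouquier dimension of the noncommutative projective and affine spaces attached to all noetherian Artin--Schelter regular algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Rouquier dimension, $\Rdim \T$, of a triangulated category is the least number of cones with which a single object builds every other, up to sums, shifts and summands. R.~Rouquier proved in \cite{Ro} that $\Rdim \Db_{\mathrm{coh}}(X) \geq \dim X$ for a variety $X$, and D.~Orlov conjectured equality for smooth $X$ \cite{Or}.

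M.~Ballard and D.~Favero studied this question for a smooth variety with a tilting object $T$ \cite[Theorem 1]{BF}. They showed that $\End(T)$ has Hochschild dimension $\dim X + i_0$, where $i_0$ is the top degree of $\Ext^*(T, T\otimes\omega_X^{\vee})$. When $i_0=0$, this upper bound meets Rouquier's lower bound, and the Hochschild, Rouquier and Krull dimensions agree. Later work includes Orlov's conjecture for toric varieties \cite{FH,HHL} and the classification of the surfaces that have a tilting bundle with $i_0=0$ \cite{To}.

The upper bound does not need commutativity. In the closing remark of \cite{BF}, Ballard and Favero apply it to the noncommutative weighted projective spaces $\PP_\theta(a_0,\dots,a_n)$ and to related projective bundles, and they point out that no good lower bound is known there. The usual lower bounds rely on a commutative ring: a general point in \cite{Ro}, a family of modules in \cite{Op}, a central action in \cite{BIKO}, a system of parameters in \cite{Ol,Le,Mif2}. A noncommutative variety need not supply such a ring.

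In this paper we prove the missing bound. A \emph{smooth noncommutative variety} $X$ of dimension $n$ is a smooth dg category $\D(X)$ with a bounded t-structure for which the inverse Serre functor, shifted by $n$, is a t-exact autoequivalence. We write this autoequivalence as $-\otimes\omega_X^\vee$. If $X$ is not proper, we also require an Artin--Rees property; see Definition~\ref{def:ncvar}. Every smooth variety is an example, so the following contains \cite[Theorem 1]{BF}. Here $\gtime$ is generation time and $\hd$ is Hochschild dimension.

\begin{introtheorem}\label{thm:main}
Let $X$ be a smooth noncommutative variety over a field. Then $\Rdim \D(X) \geq \dim X$. If $T \in \D(X)$ is a tilting object and $i_0=\max\{i \mid \Hom(T,T\otimes\omega_X^\vee[i])\neq 0\}$, then
\[
 \dim X \ \leq\ \Rdim \D(X) \ \leq\ \gtime(T) \ \leq\ \hd \End(T) \ =\ \dim X + i_0 ,
\]
and $\gtime(T)=\dim X+i_0$ when $X$ is proper. In particular, if $i_0=0$, all of these numbers coincide.
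\end{introtheorem}

The formula for $\hd\End(T)$ is proved as in \cite{BF}; the first inequality is the new part. In the proper case it follows from a statement that needs no enhancement, ample sequence or noetherian hypothesis.

\begin{introtheorem}\label{thm:serre}
Let $\T$ be a nonzero triangulated category over a field, with finite-dimensional morphism spaces and a Serre functor $S$. If some bounded t-structure satisfies $S(\T^{\leq 0}) \subseteq \T^{\leq -n}$, then $\Rdim \T \geq n$.
\end{introtheorem}

These theorems give the exact Rouquier dimension for several families.

\begin{introcor}\label{cor:list}
Over any field, and for $n\geq 1$, the following categories have Rouquier dimension $n$:
\begin{itemize}
 \item $\Db(\qgr R)$, for $R$ a graded coherent Artin--Schelter regular algebra of dimension $n+1$; this includes the Sklyanin spaces and $\PP_\theta(a_0,\dots,a_n)$ for every $\theta$;
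 \item $\Db(\md R)$, for $R$ a noetherian Artin--Schelter regular algebra of dimension $n$;
 \item $\Db(\md A)$, for $A$ an $n$-representation infinite algebra whose preprojective algebra is graded coherent.
\end{itemize}
For $m>n$, the noncommutative projective bundles $X_{\theta,m,n}$ have Rouquier dimension $n+1$.
\end{introcor}

Thus both upper bounds in the closing remark of \cite{BF} are equalities. We also show that the algebras in the third item have representation dimension at least $n+2$. M.~Herschend, O.~Iyama and S.~Oppermann conjectured this for all $n$-representation infinite algebras, and proved it for $n=2$ and in the tame case \cite{HIO}. We do not settle their conjecture without coherence.

The spaces $\PP_\theta(1,\dots,1)$ show why a new argument is needed. For general $\theta$, the dense quantum torus has global dimension one \cite{MP}, so restricting to it, as Rouquier's method would suggest, cannot give a bound larger than one. We truncate the generator instead. Up to shift it has finitely many truncations, and these control every morphism from it into the coaisle of the t-structure. This gives a variant of the ghost lemma \cite[Lemma 4.11]{Ro} in which only positive degree extensions have to be killed. Such extensions can be killed by monomorphisms, whose composite is never zero.

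For related bounds on levels with respect to classes of modules, see \cite{AGMSV,Mif1}. The idea of using the Artin--Rees property to replace a general point by a thick one is present in N.~Olander's work on regular local rings \cite{Ol}.

\section{Preliminaries}

We fix a field $k$ and write $(-)^*$ for the $k$-linear dual. Categories are $k$-linear, and modules are right modules. For a right noetherian algebra $A$, we write $\md A$ for the category of finitely generated modules.

\subsection{Dimension and generation time}

Let $G$ be an object of a triangulated category $\T$. We index as in \cite{BF}. Thus $\langle G\rangle_0$ consists of the summands of finite sums of shifts of $G$, and $\langle G\rangle_d$ consists of the summands of objects $Y$ that fit in a triangle
\[
 Y' \to Y \to Y'' \to Y'[1], \qquad Y'\in\langle G\rangle_0,\quad Y''\in\langle G\rangle_{d-1}.
\]
Exchanging the conditions on $Y'$ and $Y''$ gives the same subcategory \cite[Lemma 2.1]{BF}. We put $\langle G\rangle_{-1}=0$, so that this description also holds for $d=0$.

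\begin{definition}
The \textbf{generation time} $\gtime(G)$ is the least $d\geq 0$ with $\langle G\rangle_d=\T$, or $\infty$ if there is none. The \textbf{Rouquier dimension} is $\Rdim\T=\min_G \gtime(G)$. The \textbf{Hochschild dimension} $\hd A$ of an algebra is its projective dimension over $A^e=A\otimes_kA^{\mathrm{op}}$.
\end{definition}

An exact functor is \emph{dense} if every object of the target is a summand of an object in its image. We will use the following facts.

\begin{lemma}\label{lem:known}
\leavevmode
\begin{enumerate}
 \item If there is a dense functor $\T\to\T'$, then $\Rdim\T'\leq\Rdim\T$.
 \item If an algebra $A$ is perfect over $A^e$, then $\hd A$ is the largest $j$ with $\Ext^j_{A^e}(A,A^e)\neq 0$, and $\gtime(A)\leq\hd A$ in $\Dp(A)$.
 \item If $A$ is right noetherian, then the generation time of $A$ in $\Db(\md A)$ is its global dimension.
\end{enumerate}
\end{lemma}

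\begin{proof}
These are Lemma 2.5, Lemmas 2.9 and 2.10, and Theorem 2.11 of \cite{BF}. The last is due to Krause and Kussin \cite{KK} and Rouquier \cite{Ro}.
\end{proof}

\subsection{Tilting objects and duality}

An object $T$ is \emph{tilting} if it generates $\T$ as a thick subcategory and $\Hom(T,T[i])=0$ for $i\neq0$. A \emph{Serre functor} is an autoequivalence $S$ with natural isomorphisms $\Hom(Y,Z)^*\cong\Hom(Z,SY)$. We call an object $C$ \emph{compactly supported} if $\bigoplus_i\Hom(Y,C[i])$ is finite-dimensional for every $Y\in\T$.

A dg algebra $B$ is \emph{smooth} if it is perfect over $B^e$, and \emph{proper} if its total cohomology is finite-dimensional. For smooth $B$, put
\[
 \Theta = -\otimes^{\mathbf L}_B \mathbf{R}\!\Hom_{B^e}(B,B^e).
\]
Smoothness and the functor $\Theta$ are invariant under derived Morita equivalence \cite[Proposition 3.10]{Ke2}. By the next lemma, $\Theta$ serves as an inverse Serre functor.

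\begin{lemma}\label{lem:duality}
Suppose that $B$ is smooth and that $\Theta$ is an autoequivalence of $\Dp(B)$. If $C$ is compactly supported, there is an isomorphism $\Hom(\Theta C,Y)\cong\Hom(Y,C)^*$, natural in $Y\in\Dp(B)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 4.1]{Ke1}, there is a natural isomorphism $\Hom(\Theta Y,M)\cong\Hom(M,Y)^*$ whenever $M$ has finite-dimensional total cohomology. Autoequivalences preserve compact support, so we may take $M=\Theta C$. This gives $\Hom(Y,C)\cong\Hom(\Theta C,Y)^*$. These spaces are finite-dimensional, and we dualize.
\end{proof}

\subsection{Noncommutative varieties}

Given a t-structure $(\T^{\leq0},\T^{\geq0})$, we write $\tau^{\leq a}$ and $\tau^{\geq a}$ for its truncation functors and $H^a$ for its cohomology functors.

\begin{definition}\label{def:AR}
An \textbf{Artin--Rees class} is a class $\mathcal C\subseteq\T^{\geq0}$ of compactly supported objects such that:
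\begin{enumerate}
 \item $H^0(C)\neq0$ for some $C\in\mathcal C$;
 \item for every morphism $e\colon E\to C$ with $E\in\T^{\geq1}$ and $C\in\mathcal C$, there is a morphism $f\colon C\to C'$ with $C'\in\mathcal C$ such that $fe=0$ and $H^0(f)$ is a monomorphism.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:ncvar}
A \textbf{smooth noncommutative variety} $X$ of dimension $n$ consists of a smooth dg algebra $B$ and a bounded t-structure on $\D(X):=\Dp(B)\neq 0$ such that:
\begin{enumerate}
 \item[(V1)] the functor $-\otimes\omega_X^\vee:=\Theta[n]$ is a t-exact autoequivalence of $\D(X)$;
 \item[(V2)] there is an Artin--Rees class.
\end{enumerate}
We call $X$ \textbf{proper} if $B$ is proper.
\end{definition}

For proper $B$, condition (V2) is automatic.

\begin{lemma}\label{lem:properAR}
Let $\T\neq0$ have a bounded t-structure. If every object is compactly supported, then $\T^{\geq0}$ is an Artin--Rees class.
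\end{lemma}

\begin{proof}
The heart is nonzero, which gives (1). For (2), complete $e$ to a triangle $E\to C\xrightarrow{f} C'\to E[1]$. Both $C$ and $E[1]$ lie in $\T^{\geq0}$, so $C'$ does too. Since $H^0(E)=0$, the map $H^0(f)$ is a monomorphism.
\end{proof}

\begin{lemma}\label{lem:varieties}
A smooth variety $X$ of dimension $n$, with the standard t-structure on $\Db_{\mathrm{coh}}(X)$, is a smooth noncommutative variety of dimension $n$.
\end{lemma}

\begin{proof}
We have $\Db_{\mathrm{coh}}(X)\cong\Dp(B)$ for a smooth dg algebra $B$, and $B$-bimodules correspond to integral kernels on $X\times X$, with $B$ corresponding to $\cO_\Delta$ \cite{LS}. The kernel of $\Theta$ is the derived dual of $\cO_\Delta$, namely $\Delta_*\omega_X^\vee[-n]$; compare the proof of \cite[Theorem 3.4]{BF}. This gives (V1), with the usual meaning of $\omega_X^\vee$.

Let $x$ be a closed point and $I$ the quasi-coherent injective hull of $k(x)$. Then $I$ is the filtered union of its subsheaves of finite length. Let $\mathcal C$ be the class of these subsheaves. A bounded coherent complex $E$ is perfect. If it lies in degrees $\geq1$, then
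\[
 \varinjlim_{C\in\mathcal C}\Hom(E,C)=\Hom(E,I)=\Hom(H^0(E),I)=0 .
\]
So every morphism $E\to C$ is killed by an inclusion $C\subseteq C'$ in $\mathcal C$, which gives (V2).
\end{proof}

\section{Generation time on noncommutative varieties}

We first work in an arbitrary triangulated category $\T$ with a bounded t-structure. For $G\in\T$, let $\mathcal E(G)$ be the class of those objects of $\T^{\geq1}$ that are isomorphic to $(\tau^{\geq a}G)[b]$ for some $a,b\in\mathbb Z$. Since the t-structure is bounded, there are only finitely many objects $\tau^{\geq a}G$ up to isomorphism.

\begin{lemma}\label{lem:ghost}
Let $d\geq -1$, and let
\[
 C_0\xrightarrow{f_0}C_1\xrightarrow{f_1}\cdots\xrightarrow{f_d}C_{d+1}
\]
be morphisms with $\Hom(E,f_j)=0$ for all $E\in\mathcal E(G)$ and all $j$. Let $Y\in\langle G\rangle_d$ and $K\in\T^{\geq d+1}$. Then $f_d\cdots f_0\,g\,u=0$ for all morphisms $u\colon Y\to K$ and $g\colon K\to C_0$.
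\end{lemma}

\begin{proof}
We use induction on $d$. For $d=-1$ we have $Y=0$. Let $d\geq0$. After adding a summand to $Y$ and extending $u$ by zero, we may assume that there is a triangle
\[
 Y'\xrightarrow{\ i\ }Y\xrightarrow{\ p\ }Y''\to Y'[1],\qquad Y'\in\langle G\rangle_0,\quad Y''\in\langle G\rangle_{d-1}.
\]
Put $E=\tau^{\geq d+1}Y'$. Truncation is additive, so $E$ is a summand of a finite sum of objects
\[
 \tau^{\geq d+1}(G[b])=(\tau^{\geq d+1+b}G)[b].
\]
These lie in $\mathcal E(G)$ because $d+1\geq1$. Hence $\Hom(E,f_0)=0$.

Since $K\in\T^{\geq d+1}$, the morphism $ui$ factors as $Y'\to E\xrightarrow{v}K$. Complete $v$ to a triangle
\[
 E\xrightarrow{\ v\ }K\xrightarrow{\ w\ }K'\to E[1].
\]
Both $K$ and $E[1]$ lie in $\T^{\geq d}$, so $K'\in\T^{\geq d}$. As $f_0gv=0$, we have $f_0g=g'w$ for some $g'\colon K'\to C_1$. As $ui$ factors through $v$, we have $wui=0$, and so $wu=u'p$ for some $u'\colon Y''\to K'$. Therefore
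\[
 f_d\cdots f_1f_0\,g\,u=f_d\cdots f_1\,g'\,w\,u=(f_d\cdots f_1\,g'\,u')\,p .
\]
The term in parentheses vanishes by the inductive hypothesis, applied to $Y''$, $K'$ and $C_1\to\cdots\to C_{d+1}$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\T$ have a bounded t-structure and an Artin--Rees class $\mathcal C$. Suppose that for each $C\in\mathcal C$ there are an object $C^\sharp\in\T^{\geq n}$ and an isomorphism of functors $\Hom(C^\sharp,-)\cong\Hom(-,C)^*$. Then $\Rdim\T\geq n$.
\end{proposition}

\begin{proof}
We may assume $n\geq1$. Given $G\in\T$, we construct an object outside $\langle G\rangle_{n-1}$.

Choose $C_0\in\mathcal C$ with $H^0(C_0)\neq0$. Suppose that $C_j\in\mathcal C$ has been chosen. It is compactly supported, and $\mathcal E(G)$ consists of shifts of finitely many objects. So the direct sum of the spaces $\Hom(E,C_j)$, taken over the isomorphism classes in $\mathcal E(G)$, is finite-dimensional. Choosing a basis of each space, we obtain a finite sum $E_j$ of objects of $\mathcal E(G)$ and a morphism $e_j\colon E_j\to C_j$ through which every morphism from $\mathcal E(G)$ to $C_j$ factors. Since $E_j\in\T^{\geq1}$, there is a morphism $f_j\colon C_j\to C_{j+1}$ in $\mathcal C$ such that $f_je_j=0$ and $H^0(f_j)$ is a monomorphism. In particular, $\Hom(E,f_j)=0$ for all $E\in\mathcal E(G)$.

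The composite $f=f_{n-1}\cdots f_0\colon C_0\to C_n$ is a monomorphism on $H^0$, so $f\neq0$. Put $K=C_n^\sharp$. Choose
\[
 g\in\Hom(K,C_0)\cong\Hom(C_0,C_n)^*
\]
corresponding to a functional that does not vanish on $f$. By naturality, $fg$ corresponds to a functional on $\Hom(C_n,C_n)$ that does not vanish on the identity. Hence $fg\neq0$.

If $K$ belonged to $\langle G\rangle_{n-1}$, then Lemma~\ref{lem:ghost} with $d=n-1$ and $u=\mathrm{id}_K$ would give $fg=0$. So $K\notin\langle G\rangle_{n-1}$.
\end{proof}

We can now prove the two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
For any $Y$ and $C$, the space $\Hom(Y,C[i])$ vanishes for $i\ll0$, because the t-structure is bounded. Its dual is $\Hom(C,SY[-i])$, which vanishes for $i\gg0$ for the same reason. So every object is compactly supported, and $\T^{\geq0}$ is an Artin--Rees class by Lemma~\ref{lem:properAR}.

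For $C\in\T^{\geq0}$, put $C^\sharp=S^{-1}C$. Then $\Hom(C^\sharp,-)\cong\Hom(-,C)^*$. If $Z\in\T^{\leq n-1}$, then $SZ\in\T^{\leq-1}$, so $\Hom(Z,C^\sharp)\cong\Hom(SZ,C)=0$. Thus $C^\sharp\in\T^{\geq n}$, and Proposition~\ref{prop:lower} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=\dim X$, and let $\mathcal C$ be an Artin--Rees class. For $C\in\mathcal C$, condition (V1) gives $\Theta C\in\D(X)^{\geq n}$. By Lemma~\ref{lem:duality}, Proposition~\ref{prop:lower} applies with $C^\sharp=\Theta C$. Hence $\Rdim\D(X)\geq n$.

For the rest we follow \cite[Proposition 3.1]{BF}. Put $A=\End(T)$. The object $T$ gives a derived Morita equivalence $\D(X)\cong\Dp(A)$ that takes $T$ to $A$ and commutes with $\Theta$. So $A$ is smooth, and
\[
 \Ext^j_{A^e}(A,A^e)\cong\Hom(T,\Theta T[j])=\Hom(T,T\otimes\omega_X^\vee[j-n]).
\]
By Lemma~\ref{lem:known}(2), $\gtime(T)\leq\hd A=n+i_0$.

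Suppose that $X$ is proper. Then $A$ is finite-dimensional and of finite global dimension, so $\Dp(A)=\Db(\md A)$. The Serre functor $\Theta^{-1}$ takes $A$ to the module $A^*$. Therefore
\[
 \Ext_A^{n+i_0}(A^*,A)\cong\Hom(T,\Theta T[n+i_0])\neq0 ,
\]
and Lemma~\ref{lem:known}(3) gives $\gtime(T)\geq n+i_0$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:serre} shows that a nonzero $n$-Calabi--Yau category with a bounded t-structure has Rouquier dimension at least $n$. The t-structure cannot simply be dropped: $\mathbb Z/n$-graded vector spaces form an $n$-Calabi--Yau category of Rouquier dimension zero.

Likewise, (V2) cannot be dropped from Theorem~\ref{thm:main}. In characteristic zero, the first Weyl algebra satisfies (V1) with $n=2$, and the free module is tilting with $i_0=0$. But this algebra is hereditary and noetherian, so the free module has generation time one.
\end{remark}

In examples it is useful to name objects that need many cones. The following special case of Lemma~\ref{lem:ghost} does this.

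\begin{corollary}\label{cor:acyclic}
Let $\T$ have a bounded t-structure, and let $G,P\in\T$. Suppose that $\Hom(P,H^a(G)[s])=0$ for all $a$ and all $s\geq1$. If $n\geq 1$, $K\in\T^{\leq-n}$ and $\Hom(P,K)\neq0$, then $K\notin\langle G\rangle_{n-1}$.
\end{corollary}

\begin{proof}
A shift $E$ of some $\tau^{\leq a}G$ that lies in $\T^{\leq-1}$ is an iterated extension of objects $H^b(G)[s]$ with $s\geq1$. So $\Hom(P,E)=0$. Now apply Lemma~\ref{lem:ghost} in $\T^{\mathrm{op}}$, with $d=n-1$, with every $f_j$ equal to $\mathrm{id}_P$, and with $u=\mathrm{id}_K$.
\end{proof}

The remaining subsections prove Corollary~\ref{cor:list}. The field is still arbitrary, and $n\geq1$.

\subsection{Higher representation infinite algebras}

Let $A\neq 0$ be a finite-dimensional algebra of global dimension at most $n$. Let $S$ be the Serre functor of $\Db(\md A)$, and put $\nu=S[-n]$. Following \cite{HIO}, the algebra $A$ is \emph{$n$-representation infinite} if $\nu^{-j}A$ is a module for every $j\geq0$. In that case $\nu^j(A^*)$ is also a module for every $j\geq0$ \cite[Proposition 2.9]{HIO}. The \emph{preprojective algebra} is $\Pi=\bigoplus_{j\geq0}\Hom(A,\nu^{-j}A)$.

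We use the following theorem of H.~Minamoto \cite[Theorem 3.7]{Min}.

\begin{theorem}\label{thm:minamoto}
If $A$ is $n$-representation infinite and $\Pi$ is graded right coherent, then
\begin{align*}
 \T^{\leq0}&=\{Y\mid \nu^{-j}Y\in\D^{\leq0}(\md A)\text{ for }j\gg0\},\\
 \T^{\geq0}&=\{Y\mid \nu^{-j}Y\in\D^{\geq0}(\md A)\text{ for }j\gg0\}
\end{align*}
is a t-structure on $\T=\Db(\md A)$.
\end{theorem}

By construction, $\nu$ is t-exact for this t-structure. The heart contains the generator $A$, so the t-structure is bounded. Recall that the \emph{representation dimension} of $A$ is the least global dimension of $\End_A(G)$, where $G$ runs over the generator-cogenerators of $\md A$.

\begin{theorem}\label{thm:RI}
Let $A$ be $n$-representation infinite, and suppose that $\Pi$ is graded coherent on either side. Then $\Rdim\Db(\md A)=n$, and the representation dimension of $A$ is at least $n+2$.
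\end{theorem}

\begin{proof}
Both conclusions are unchanged on passing to $A^{\mathrm{op}}$, so we may assume that $\Pi$ is graded right coherent. We use the t-structure of Theorem~\ref{thm:minamoto}.

Let $G\in\Db(\md A)$. For $j\gg0$, the finitely many nonzero objects $\nu^{-j}H^a(G)$ are all modules. For such $j$, the object $P=\nu^jA$ satisfies
\[
 \Hom(P,H^a(G)[s])\cong\Hom(A,\nu^{-j}H^a(G)[s])=0\qquad(s\geq1).
\]
The object $K=SP=\nu^{j+1}A[n]$ lies in $\T^{\leq-n}$, and $\Hom(P,K)\cong\End(P)^*\neq0$. By Corollary~\ref{cor:acyclic}, $K\notin\langle G\rangle_{n-1}$. So $\Rdim\Db(\md A)\geq n$. The reverse inequality follows from Lemma~\ref{lem:known}(3).

Now suppose that $G$ is a generator-cogenerator and that $\End_A(G)$ has global dimension at most $n+1$. Let $M\in\md A$. An injective copresentation of $M$ exhibits $\Hom_A(G,M)$ as the kernel of a map of projective $\End_A(G)$-modules. So $\Hom_A(G,M)$ has projective dimension at most $n-1$. Since $G$ is a generator, a projective resolution yields an exact sequence
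\[
 0\to G_{n-1}\to\cdots\to G_0\to M\to0
\]
with each $G_i$ a summand of a finite sum of copies of $G$. Hence every module lies in $\langle G\rangle_{n-1}$. This is impossible, since $K=\nu^j(A^*)$ is a module.
\end{proof}

If $A$ is moreover smooth, for instance if $k$ is perfect, then Minamoto's t-structure makes $\Db(\md A)$ a smooth proper noncommutative variety of dimension $n$. The object $A$ is tilting with $i_0=0$, so all the numbers in Theorem~\ref{thm:main} equal $n$.

\begin{remark}
Higher preprojective algebras are not always graded coherent \cite{Ge}. We do not know whether Theorem~\ref{thm:RI} holds for every $n$-representation infinite algebra. Coherence enters the proof only through the existence of the truncations of $G$.
\end{remark}

\subsection{Artin--Schelter regular algebras}

A connected graded algebra $R=k\oplus R_1\oplus R_2\oplus\cdots$ is \emph{Artin--Schelter regular} of dimension $d$ if it has global dimension $d$ and $\mathbf R\!\Hom_R(k,R)\cong k(\ell)[-d]$ for some $\ell$. We impose no condition on growth or on the degrees of the generators. If $R$ is graded right coherent, $\qgr R$ denotes the category of finitely presented graded modules modulo the finite-dimensional ones. We write $\cO(i)$ for the image of $R(i)$.

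\begin{theorem}\label{thm:proj}
Let $R$ be a graded right coherent Artin--Schelter regular algebra of dimension $n+1$. Then $\Rdim\Db(\qgr R)=n$.
\end{theorem}

\begin{proof}
Minamoto and Mori \cite[Theorems 4.12 and 4.14]{MM} show that $T=\bigoplus_{i=0}^{\ell-1}\cO(i)$ is tilting and gives an equivalence $\Db(\qgr R)\cong\Db(\md A)$, where $A=\End(T)$ is the triangular matrix algebra $(R_{j-i})$. They also show that $A$ is extremely Fano of global dimension $n$. This means that $A$ is $n$-representation infinite with graded right coherent preprojective algebra. Apply Theorem~\ref{thm:RI}.
\end{proof}

Sklyanin algebras are noetherian and Artin--Schelter regular \cite{TV}, so the theorem applies to them. For noetherian algebras, the lower bound does not need regularity.

\begin{proposition}
Let $R$ be a right noetherian connected graded algebra satisfying the condition $\chi$ of \cite{AZ}. If the functor $\Hom(\cO,-)$ on $\qgr R$ has finite cohomological dimension $n$, then $\Rdim\Db(\qgr R)\geq n$.
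\end{proposition}

\begin{proof}
Choose $M\in\qgr R$ with $\Ext^n(\cO,M)\neq0$, and let $G\in\Db(\qgr R)$. By Serre vanishing \cite[Theorem 7.4]{AZ}, for $j\gg0$ we have $\Ext^s(\cO(-j),H^a(G))=0$ for all $a$ and $1\leq s\leq n$. These groups also vanish for $s>n$. Apply Corollary~\ref{cor:acyclic} with $P=\cO(-j)$ and $K=M(-j)[n]$.
\end{proof}

We turn to the affine case, where modules are not graded and (V2) has to be checked. Put $\mm_j=R_{\geq j}$ and $I_j=(R/\mm_j)^*$. Then $I_j$ is an injective $R/\mm_j$-module, and $I_j\subseteq I_{j+1}$. The next lemma is a standard Artin--Rees argument.

\begin{lemma}\label{lem:injective}
If $R$ is a right noetherian connected graded algebra, then $I=\bigcup_jI_j$ is injective as an ungraded $R$-module.
\end{lemma}

\begin{proof}
Let $J\subseteq R$ be a right ideal and $\phi\colon J\to I$ a homomorphism. Since $J$ is finitely generated, $\phi(J)\subseteq I_c$ for some $c$. Hence $\phi(J\mm_c)=0$.

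The Rees ring $\bigoplus_{j\in\mathbb Z}\mm_jt^j\subseteq R[t,t^{-1}]$ is isomorphic to the polynomial ring $R[u]$, by $u\mapsto t^{-1}$ and $r\mapsto rt^i$ for $r\in R_i$. So it is right noetherian. Its right ideal $\bigoplus_j(J\cap\mm_j)t^j$ is therefore generated in $t$-degrees at most $e$, for some $e\geq0$. It follows that $J\cap\mm_j\subseteq J\mm_{j-e}$ for all $j$.

Take $j=c+e$. Then $\phi$ vanishes on $J\cap\mm_j$ and induces a homomorphism $(J+\mm_j)/\mm_j\to I_j$. This extends to $R/\mm_j$, so $\phi$ extends to $R$. Baer's criterion finishes the proof.
\end{proof}

\begin{theorem}\label{thm:affine}
Let $R$ be a noetherian Artin--Schelter regular algebra of dimension $n$. Then $\Db(\md R)$, with its standard t-structure, is a smooth noncommutative variety of dimension $n$, and $\Rdim\Db(\md R)=\hd R=n$.
\end{theorem}

\begin{proof}
By \cite[Lemma 1.2]{RRZ}, $R$ is smooth and $\mathbf R\!\Hom_{R^e}(R,R^e)[n]$ is the bimodule $R$ twisted by an automorphism. So $\Dp(R)=\Db(\md R)$ and (V1) holds.

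The modules $I_j$ are finite-dimensional, hence compactly supported. If $E$ is a perfect complex with cohomology in degrees $\geq1$, then $\varinjlim_j\Hom(E,I_j)=\Hom(E,I)=0$ by Lemma~\ref{lem:injective}. So the $I_j$ form an Artin--Rees class. Apply Theorem~\ref{thm:main} to $T=R$, for which $i_0=0$.
\end{proof}

\subsection{Deformed weighted projective spaces and projective bundles}

A \emph{skew polynomial ring} has generators $x_i$ of positive degrees and relations $\theta_{ij}x_ix_j=\theta_{ji}x_jx_i$, with $\theta_{ij}\in k^\times$. It is a noetherian domain, and it is Artin--Schelter regular of dimension equal to the number of generators. Following \cite{AKO}, the category of coherent sheaves on $\PP_\theta(a_0,\dots,a_n)$ is $\qgr$ of the skew polynomial ring with generators of degrees $a_0,\dots,a_n$. Theorem~\ref{thm:proj} gives the following.

\begin{corollary}\label{cor:weighted}
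For every $\theta$ and all weights, $\Rdim\Db_{\mathrm{coh}}(\PP_\theta(a_0,\dots,a_n))=n$.
\end{corollary}

Now let $m>n$, and let $R$ be a skew polynomial ring with generators $x_0,\dots,x_n$ of degree one and $y$ of degree $m$. The objects $\cO,\dots,\cO(m+n)$ form a full strong exceptional collection in $\Db(\qgr R)$ \cite{AKO}. Let $\D(X_{\theta,m,n})$ be the thick subcategory generated by
\[
 \cO,\ \dots,\ \cO(n),\qquad \cO(m),\ \dots,\ \cO(m+n).
\]
It is admissible, being generated by an exceptional collection. When $R$ is commutative, it is the derived category of $\PP(\cO_{\PP^n}\oplus\cO_{\PP^n}(-m))$ \cite[\S3.4]{BF}. For $n=1$ one obtains the noncommutative Hirzebruch surfaces of \cite{AKO}.

\begin{proposition}
For every $\theta$ and all $m>n$, we have $\Rdim\D(X_{\theta,m,n})=n+1$.
\end{proposition}

\begin{proof}
Write $\mathcal X=\D(X_{\theta,m,n})$, and let $r$ be the right adjoint of its inclusion. As in \cite{BF}, $r$ is essentially surjective, so $\Rdim\mathcal X\leq n+1$ by Corollary~\ref{cor:weighted} and Lemma~\ref{lem:known}(1).

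For the lower bound, put $R'=R[x_0^{-1}]_0$. This is a skew polynomial ring in the $n+1$ elements $x_1x_0^{-1},\dots,x_nx_0^{-1},yx_0^{-m}$, to each of which we give degree one. By Theorem~\ref{thm:affine}, $\Rdim\Db(\md R')=n+1$. The exact functor $M\mapsto M[x_0^{-1}]_0$ induces
\[
 \rho\colon\Db(\qgr R)\to\Db(\md R').
\]
It suffices to show that the restriction of $\rho$ to $\mathcal X$ is dense.

\emph{Step 1: $\rho$ is dense.} Every object of $\Db(\md R')$ is a summand of a bounded complex $F$ of finitely generated free modules. Let $\partial^i$ be the matrices of its differentials, and choose $N$ such that every $x_0^N\partial^i$ has entries in $R$. Conjugation by $x_0$ preserves $R$, so the matrices $x_0^{(i+1)N}\partial^ix_0^{-iN}$ have entries in $R_N$. Consecutive ones have product zero. They define a complex whose $i$-th term is a sum of copies of $\cO(iN)$. Since $\rho\,\cO(a)=x_0^aR'$, the functor $\rho$ takes this complex to $F$.

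\emph{Step 2: the orthogonal of $\mathcal X$.} Put $Q=R/(x_0,\dots,x_n)=k[y]$. We claim that
\begin{equation}\label{eq:orth}
 \Ext^*_{\qgr R}(\cO(i),Q(j))=0\qquad\text{if } i\not\equiv j \pmod m .
\end{equation}
The graded module $Q[y^{-1}]/Q$ is torsion, so these groups are
\[
 \varinjlim_s\Ext^*(R_{\geq s}(i),Q[y^{-1}](j)),
\]
computed in graded modules \cite[\S7]{AZ}. Now $Q[y^{-1}]$ is a module over the flat localization $R[y^{-1}]$, and $(R/R_{\geq s})[y^{-1}]=0$. So we may replace $R_{\geq s}$ by $R$. What remains is $Q[y^{-1}]_{j-i}$ in cohomological degree zero, which proves \eqref{eq:orth}. In particular, $Q(j)\in\mathcal X^\perp$ for $n<j<m$.

The Koszul resolution of $Q$ shows that the cone of $\cO(j)\to Q(j)$ lies in the thick subcategory generated by $\cO(j-n-1),\dots,\cO(j-1)$. By induction on $j$, the subcategory $\mathcal X$ and the objects $Q(j)$ with $n<j<m$ generate $\cO(n+1),\dots,\cO(m-1)$. Hence they generate $\Db(\qgr R)$.

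\emph{Step 3.} Consider the objects $Y$ for which $\rho$ takes the counit $rY\to Y$ to an isomorphism. They form a thick subcategory containing $\mathcal X$. It also contains $Q(j)$ for $n<j<m$, since $rQ(j)=0$ and $\rho Q(j)=0$. By Step 2, it is all of $\Db(\qgr R)$. So $\rho|_{\mathcal X}$ has the same essential image as $\rho$, and it is dense by Step 1.
\end{proof}

\end{document}
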